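\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\hh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bx}{\bar\xi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{[\![#1]\!]}
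\DeclareMathOperator{\dom}{dom}

\title[The exponential chain with a moving heat bath]{The diffusive phase diagram of the exponential chain with a moving heat bath}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 60K35; Secondary 60H15, 60F05}

\begin{document}
\begin{abstract}
We study the equilibrium fluctuations of a chain of oscillators on $\Z$ with an exponential interaction of strength $n^{-\kappa}$, an exchange noise and a moving heat bath of strength $n^{-\delta}$. We determine the diffusive behaviour of the energy for all $(\kappa,\delta)\in\R^2$, and the joint limit of both conserved quantities for all $\kappa\ge1/2$. On the critical line $\delta=1$ the limit is not the Dirichlet equation stated by Bernardin, Djurdjevac, Gon\c{c}alves and Schnee. For $1/2\le\kappa<1$ it is the stochastic Burgers or Ornstein--Uhlenbeck equation with a \emph{Robin condition} at the origin. For $\kappa\ge1$ it is a \emph{non-Markovian} Gaussian process, whose covariance we compute. For $1/2\le\kappa<1$ the heat mode has its own threshold $\delta=\kappa$, at which the bath transmits an explicit fraction of it. For $\kappa<1/2$ the energy field has no diffusive limit.
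\end{abstract}
\maketitle

\section{Introduction}

The stochastic Burgers equation (SBE) is the expected scaling limit of a conserved quantity in a one-dimensional weakly asymmetric system. In equilibrium it can be derived by means of energy solutions, which were introduced in \cite{GJ14,GJ13} and shown to be unique in \cite{GP18}. Dirichlet conditions were obtained from the exclusion process in \cite{GPS20}, a slow bond was treated in \cite{FGS16}, and \cite{GPP24} gives a uniqueness theory that covers domains with a boundary. See \cite{Y26} for a recent derivation of the half-space KPZ equation out of equilibrium.

We consider the exponential chain of \cite{BS12,BG14}, with generator
\[
\alpha n^{-\kappa}A+\gamma S+n^{-\delta}B_{z_n(t)},\qquad \alpha,\gamma>0 .
\]
Here $A$ is a Hamiltonian flow on $(0,\infty)^\Z$, $S$ exchanges neighbouring variables, and $B_{z_n(t)}$ is a Langevin bath acting on one site, which moves at the speed of sound. The first two parts conserve the energy $\sum\xi_x$ and the volume $\sum\log\xi_x$. Their fluctuations on the torus, without a bath, were studied in \cite{ABGS22}.

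The bath was added by Bernardin, Djurdjevac, Gon\c{c}alves and Schnee \cite{BDGS25}. Their main theorem states that the energy field converges to the SBE for $\kappa=1/2$ and to the Ornstein--Uhlenbeck equation (OU) for $\kappa>1/2$, with a Dirichlet condition at the origin if $\delta\le1$ and no condition if $\delta>1$. They name the joint limit of the two conserved quantities as a long-term objective.

We prove that the phase diagram of the energy field is the following.
\begin{center}\smallskip
\begin{tabular}{c|c|c|c}
 & $\delta<1$ & $\delta=1$ & $\delta>1$\\ \hline
$\kappa<1/2$ & \multicolumn{3}{c}{\textbf{not tight; time averages vanish}}\\ \hline
$\kappa=1/2$ & SBE, Dirichlet & \textbf{SBE, Robin} & SBE, free\\
$1/2<\kappa<1$ & OU, Dirichlet & \textbf{OU, Robin} & OU, free\\
$\kappa\ge1$ & OU, Dirichlet & \textbf{Gaussian, not Markov} & OU, free
\end{tabular}\smallskip
\end{center}
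The entries in bold are new, and the others are those of \cite{BDGS25}. The middle column corrects the statement made there for $\delta=1$; see Remark \ref{rem:error}.

We also find the joint limit of the two conserved quantities for all $\kappa\ge1/2$ and all $\delta$. For $\kappa\ge1$ they are two components of an infinite-component Ornstein--Uhlenbeck process. For $\kappa<1$ the second normal mode, or heat mode, is independent of the energy and satisfies no boundary condition. The bath crosses a half-line in vanishing time, and leaves the heat mode there intact if $\delta>\kappa$, resamples it if $\delta<\kappa$, and resamples it partially if $\delta=\kappa$.

Robin conditions are familiar for slow reservoirs (see e.g.\ \cite{BGJS22}). The difficulty here is that $S$ conserves \emph{every} sum $\sum f(\xi_x)$, and the bath couples the energy to all of these. The spurious conservation laws are destroyed by $A$ only at second order, on the length scale $n^\kappa$. We identify the resulting relaxation operator and solve the boundary layer problem on that scale.

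Several ideas come from earlier work. The replacement lemmas are variants of those in \cite{GJ14,GJS17}, and the corrector of Section \ref{sec:layer} is a decomposition in the spirit of Varadhan's non-gradient method \cite{V93}. The uniqueness proof uses the It\^o trick of \cite{GJ13}, and the Young integration and chaos estimates of \cite{GP18,GP20,GPP24}. The Robin equation is of the general form studied in \cite{GPP24}; we give a direct proof, which also yields the independence of the two modes. The use of functions of degree three for $\kappa<1/2$ goes back to \cite{LQSY04,BG14}. Transmission through a point thermostat was computed for phonons of a harmonic chain, by other methods, in \cite{KORS20}.

All our results concern the stationary dynamics in the diffusive time scale. For $\kappa<1/2$ a KPZ limit is expected on a shorter time scale. We do not prove this, and we do not treat the heat mode in that range.

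\medskip\noindent\textbf{Outline of the paper.} Section \ref{sec:model} contains the definitions and results. Section \ref{sec:limit} identifies the limit points of the energy field and Section \ref{sec:unique} proves uniqueness. Section \ref{sec:layer} treats the boundary layer and the case $\kappa\ge1$, Section \ref{sec:heat} the heat mode, and Section \ref{sec:strong} the case $\kappa<1/2$. The technical tools are proved in the appendices.

\medskip\noindent\textbf{Notation.} We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $n$. The symbols $\|\cdot\|$ and $\ip{\cdot,\cdot}$ refer to the relevant $L^2$ space. For a bilinear form, $\cE(F)=\cE(F,F)$, and for a process, $M_{s,t}=M_t-M_s$. We set $[H']=H'(0^+)-H'(0^-)$, $\iota^u_\eps=\eps^{-1}\mathbf 1_{(u,u+\eps]}$ and $\R^*=\R\setminus\{0\}$. The forward difference, centred difference and Laplacian with mesh $1/m$ are $\partial^+_m$, $\partial^c_m$ and $\Delta_m$.

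\section{The model and main results}\label{sec:model}

\subsection{Description of the model}
Fix $\beta,\gamma>0$ and $\lambda>-1$. Let $\pi$ be the law on $(0,\infty)$ with density proportional to $\xi^\lambda e^{-\beta\xi}$. It has mean $\rho=(\lambda+1)/\beta$ and variance $\sigma^2=\rho/\beta$. Put $\nu=\pi^{\otimes\Z}$ and $\bx=\xi-\rho$. Let $\nabla_xg(\xi)=g(\xi^{x,x+1})-g(\xi)$, where $\xi^{x,x+1}$ is $\xi$ with $\xi_x$ and $\xi_{x+1}$ exchanged, and set
\[
A=\sum_x\xi_x(\xi_{x+1}-\xi_{x-1})\partial_{\xi_x},\qquad S=\sum_x\nabla_x,\qquad Bf=f''+\Big(\frac\lambda\xi-\beta\Big)f'.
\]
We write $B_x$ for $B$ acting on $\xi_x$. The generator is
\[
L_{n,t}=\alpha_nA+\gamma S+\eta_nB_{z_n(t)},\qquad |z_n(t)+v_nt|\le1,\qquad v_n=2\rho\alpha_n ,
\]
where $z_n$ is an integer-valued step function, for instance $-\lfloor v_nt\rfloor$. The sequences $\alpha_n,\eta_n\ge0$ are polynomially bounded; negative $\alpha_n$ are covered by reflection. We assume that the following limits exist in $[0,\infty]$:
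\[
\fb=\lim\sqrt n\,\alpha_n,\qquad v=\lim nv_n,\qquad \eta=\lim n\eta_n,\qquad\text{and, if }v=\infty,\quad\tau=\lim\eta_n/v_n .
\]
The model of \cite{BDGS25} is $\alpha_n=\alpha n^{-\kappa}$, $\eta_n=n^{-\delta}$. The four limits are then finite and positive for $\kappa=1/2$, $\kappa=1$, $\delta=1$ and $\delta=\kappa$ respectively.

Let $\cD$ be the space of smooth functions on $(0,\infty)$ that are constant near $0$ and near $\infty$. Let $\mathcal A$ be the algebra generated by the $f(\xi_x)$, $f\in\cD$, $x\in\Z$. A \emph{stationary solution} is a c\`adl\`ag process in $[0,\infty]^\Z$ whose one-time marginals are $\nu$, which solves the martingale problem for $L_{n,t}$ on $\mathcal A$, and whose time reversals solve it for the adjoint $-\alpha_nA+\gamma S+\eta_nB_{z_n(t)}$. These are the properties of the dynamics that are used in \cite{BDGS25}. If $\lambda<1$ the Langevin diffusion reaches $0$, and our choice of $\cD$ makes it reflect there. Stationary solutions exist (Proposition \ref{prop:exist}), and our theorems hold for each of them.

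\subsection{Spaces of test functions}
Let $\cS_*$ be the nuclear Fr\'echet space of continuous functions on $\R$ that agree with a Schwartz function on each half-line. Derivatives are taken on $\R^*$. For $\theta\in[0,\infty]$ let
\[
\cS_\theta=\{H\in\cS_*:\ \gamma[H']=\theta H(0)\},\qquad \cE_\theta(H)=\gamma\|H'\|^2+\theta H(0)^2,\quad H\in H^1(\R).
\]
For $\theta=\infty$ both expressions are understood as imposing $H(0)=0$. Let $\mathsf A_\theta$ be the self-adjoint operator of $\cE_\theta$. It acts as $-\gamma H''$ on $\cS_\theta$. This space is a core, because it contains $(1+\mathsf A_\theta)^{-1}C_c^\infty(\R^*)$. For the same reason the Schwartz space is a core for $\mathsf A_0$, and the space $\cS_{\rm Dir}\subset\cS_\infty$ of \cite{BDGS25} is a core for $\mathsf A_\infty$.

Let $\hh$ be the space of centred functions in $L^2(\pi)$, and $\cD_0=\cD\cap\hh$. The two normal modes are $e=\bx/\sigma$ and the centred and normalised version $\phi$ of $\log\xi-\xi/\rho$. They are orthogonal. Let $Q$ be the projection of $L^2(\pi)$ onto $\{1,e\}^\perp$, and let $P$ be the projection onto $e$. Put $D=\xi\partial_\xi$, with adjoint $D^*=-D+\beta\bx$. On $\hh$ we use the closed forms
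\[
\cB(f)=\|f'\|^2,\qquad \mathcal K(f)=\frac{\|QDf\|^2}{\lambda+1},
\]
which we set to $+\infty$ outside their maximal domains. Their operators are $-B$ and $K=D^*QD/(\lambda+1)$. The operator $K$ describes the relaxation caused by the Hamiltonian flow, and its kernel is spanned by $e$ and $\phi$ (Lemma \ref{lem:one}).

\subsection{Fluctuation fields}
Given a length scale $m$, put $u_x=u_x(t)=(x+v_nm^2t)/m$. In this frame the bath is within $1/m$ of the origin. For $F:\R\to\hh$ let
\[
X^n_t(F)=\frac1{\sqrt m}\sum_{x}F(u_x)\big(\xi_x(m^2t)\big).
\]
We take $m=n$ unless stated otherwise. The energy field, in the moving frame, and the heat field, at rest, are
\[
Y^n_t(H)=\sigma X^n_t(H\otimes e),\qquad Z^n_t(H)=\frac1{\sqrt n}\sum_xH(x/n)\,\phi\big(\xi_x(n^2t)\big).
\]
The volume is a linear combination of $e$ and $\phi$, so these two fields describe both conserved quantities.

\subsection{Stochastic partial differential equations}
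The equation SBE$(\theta,\fb)$ reads formally
\[
dY=\big(\gamma\Delta Y-\theta Y(0)\delta_0+\fb\nabla(Y^2)\big)dt+\sqrt{2\gamma\sigma^2}\,\nabla d\mathcal W+\sqrt{2\theta\sigma^2}\,\delta_0\,dW,
\]
where $\mathcal W$ is a cylindrical Wiener process and $W$ an independent Brownian motion. The values $\theta=0$ and $\theta=\infty$ give the free and the Dirichlet equation, and $\fb=0$ gives the OU equation.

\begin{definition}\label{def:energy}
Let $\mathcal C\subset\cS_\theta$ be a core for $\mathsf A_\theta$, by default $\cS_\theta$ itself. A family of continuous processes $(Y_t(H))_{t\le T}$, linear in $H\in\mathcal C$, is a \emph{stationary energy solution} of SBE$(\theta,\fb)$ if the following hold for all $H\in\mathcal C$.
\begin{itemize}
\item[i)] Each $Y_t$ is a white noise of variance $\sigma^2$. In particular it extends to $L^2(\R)$.
\item[ii)] With $\cQ^\eps_t(H)=\int_0^t\!\int Y_s(\iota^u_\eps)^2H'(u)\,du\,ds$, there is a continuous process $\cQ(H)$ such that $\|\cQ_{s,t}(H)-\cQ^\eps_{s,t}(H)\|^2\le C_H\,\eps\,(t-s)$ for $\eps\le1$.
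\item[iii)] $M_t(H)=Y_{0,t}(H)-\gamma\int_0^tY_s(H'')ds+\fb\cQ_t(H)$ is a continuous martingale with bracket $2\sigma^2\cE_\theta(H)t$.
\item[iv)] The process $(Y_{T-t})$ satisfies iii) with $-\fb$ in place of $\fb$.
\end{itemize}
\end{definition}

The solutions of SBE$(\cS)$ and SBE$(\cS_{\rm Dir})$ in \cite{BDGS25} satisfy this definition with $\theta=0$ and $\theta=\infty$.

For $v<\infty$ we need an equation with infinitely many components. For $F,G:\R\to\hh$ let
\begin{equation}\label{eq:form}
\begin{split}
\cE(F)&=\int\Big(\gamma\|F'(u)\|^2+\frac{v^2}{4\gamma}\mathcal K(F(u))\Big)du+\eta\,\cB(F(0)),\\
\fa(F,G)&=\cE(F,G)-v\int\ip{QF'(u),G(u)}\,du,
\end{split}
\end{equation}
with $0\cdot\infty=0$. Thus $\eta=\infty$ imposes $F(0)=0$. Let $V=\{F\in H^1(\R;\hh):\cE(F)<\infty\}$, normed by $\|F\|^2+\cE(F)$. The form $\fa$ is continuous on $V$ and $\fa(F,F)=\cE(F)$. It therefore generates a contraction semigroup $\mathsf P_t$ on $L^2(\R;\hh)$, with $\frac d{dt}\ip{\mathsf P_tF,G}=-\fa(\mathsf P_tF,G)$.

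\subsection{Main results}

\begin{theorem}[Energy field]\label{thm:energy}
Let $\fb<\infty$, and suppose that $v=\infty$ or $\eta\in\{0,\infty\}$. Then $Y^n$ converges in law to the stationary energy solution of SBE$(\theta,\fb)$ with $\theta=\eta/\sigma^2$. The convergence holds in the Skorokhod space $\mathbb D([0,T],\cS_*')$ if $\eta<\infty$, and in $\mathbb D([0,T],\cS_\infty')$ if $\eta=\infty$.
\end{theorem}

\begin{theorem}[Very weak asymmetry]\label{thm:weak}
Let $v<\infty$. The finite-dimensional distributions of $X^n_t(F)$, $F\in C_c(\R;\hh)$, converge to those of the centred Gaussian process with
\[
\E[X_{s+t}(F)X_s(G)]=\ip{\mathsf P_tF,G},\qquad s,t\ge0.
\]
If $0<\eta<\infty$, then $Y^n$ converges in $\mathbb D([0,T],\cS_*')$ to a stationary Gaussian process $Y$ which is not Markov. For $\omega>0$,
\begin{equation}\label{eq:laplace}
\int_0^\infty e^{-\omega t}\,\E[Y_t(H)Y_0(G)]\,dt=\sigma^2\ip{(\omega+\mathsf A_{\theta(\omega)})^{-1}H,G},
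\end{equation}
where $\theta(\omega)$ is the strictly increasing function
\begin{equation}\label{eq:theta}
\theta(\omega)=\min_{g\in Q\hh}\big\{\eta\,\cB(e+g)+\|\Lambda_\omega^{1/2}g\|^2\big\},\qquad\Lambda_\omega=\sqrt{4\gamma\omega+v^2(1+K)} .
\end{equation}
\end{theorem}

For the heat mode we define a transmission coefficient $r$. Let $r=1$ if $\tau=0$, let $r=0$ if $\tau=\infty$, and otherwise let
\begin{equation}\label{eq:r}
r=\max_{f\in\hh}\big\{2\ip{\phi,f}-\|\Lambda^{1/2}Qf\|^2-\tau\cB(f)\big\},\qquad\Lambda=\sqrt{1+K}.
\end{equation}
The maximum is attained because $\cB$ is coercive (Lemma \ref{lem:one}). It lies in $(0,1)$, since $\cD_0$ is dense, $\Lambda\ge1$, and $\cB(f)>0$ at the maximiser. Put $\mathsf r=r\mathbf 1_{(-\infty,0)}+\mathbf 1_{[0,\infty)}$.

\begin{theorem}[Heat mode]\label{thm:heat}
Let $\fb<\infty$ and $v=\infty$. Jointly with the convergence in Theorem \ref{thm:energy}, the finite-dimensional distributions of $Z^n_t(H)$, $t\ge0$, $H\in C_c^\infty(\R)$, converge to those of a centred Gaussian process $Z$ which is independent of $Y$. Each $Z_t$ is a standard white noise, and for $0<s\le t$,
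\[
\E[Z_t(H)Z_s(G)]=\ip{e^{\gamma(t-s)\Delta}H,G},\qquad\E[Z_t(H)Z_0(G)]=\ip{e^{\gamma t\Delta}H,\mathsf r\,G}.
\]
\end{theorem}

Thus $Z$ is the free OU process for $t>0$, and it jumps at $t=0$ unless $\tau=0$.

\begin{theorem}[Strong asymmetry]\label{thm:strong}
Let $\fb=\infty$. Then $\int_s^tY^n_{t'}(H)\,dt'\to0$ in $L^2$ for all $H\in\cS_*$ and $s<t$. If $H\ne0$, no subsequence of $Y^n(H)$ is tight in $\mathbb D([0,T],\R)$.
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm:unique}
For $\theta\in[0,\infty]$ and $\fb\in\R$, the law of a stationary energy solution of SBE$(\theta,\fb)$ is unique and does not depend on the core. Different values of $\theta$ give different laws. If iii) holds in a filtration $(\mathcal F_t)$ to which $Y$ is adapted, then every $\mathcal F_0$-measurable variable that is independent of $Y_0$ is independent of $Y$.
\end{theorem}

\begin{remark}\label{rem:error}
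By Theorems \ref{thm:energy}, \ref{thm:weak} and \ref{thm:unique}, the limit at $\delta=1$ is never the Dirichlet equation. In \cite[Section 3.1.1]{BDGS25} the discrete $L^2$ norm of $\Delta_nH$ is taken to be bounded for $H\in\cS_{\rm Dir}$, but it is of order $\sqrt n$ when $[H']\neq0$. The missing term is $\gamma[H']J^n_t(\bx)$ in \eqref{eq:decomp} below. It vanishes in the limit for $\delta<1$, but not for $\delta=1$.
\end{remark}

\section{Existence and characterization of limit points}\label{sec:limit}

From now on time is accelerated by $m^2$. We write $\cL=m^2L_{n,m^2t}$ and $z=z_n(m^2t)$, and we usually omit the time argument of $\xi$ and the index $n$ of the fields. For a time-dependent observable $R$ and a time interval $[t_0,t_0+T]$, set
\[
\nn R=\Big\|\sup_{t\le T}\Big|\int_{t_0}^{t_0+t}R_s\,ds\Big|\Big\| .
\]
A \emph{monomial of degree $k$} is a product of $k$ elements of $\hh$, evaluated at distinct sites. For coefficients $h_x$ we put $\|h\|_m^2=m^{-1}\sum_x\|h_x\|^2$. A function on $\R$ is identified with its values at the points $u_x$.

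\subsection{The martingale problem}
For $f\in\hh$ let $g=Df-\pi(Df)$ and $q=QDf$. Integration by parts gives $\pi(Df)\bx=\rho Pf$. Since $g-q$ is a multiple of $\bx$, summation by parts yields
\begin{equation}\label{eq:A}
\begin{split}
A\sum_xH_xf(\xi_x)={}&-\rho\sum_x(H_{x+1}-H_{x-1})Pf(\xi_x)-\sum_x(H_{x+1}-H_x)\,\bx_x\,g(\xi_{x+1})\\
&+\sum_xH_x\,\mathsf j_x,\qquad\text{where }\ \mathsf j_x=q(\xi_x)\bx_{x+1}-\bx_xq(\xi_{x+1}).
\end{split}
\end{equation}
For $f=e$ and $f=\phi$, the function $g$ is a multiple of $\bx$ and $\mathsf j_x=0$. The operator $S$ replaces $H_x$ by $H_{x+1}+H_{x-1}-2H_x$.

In the rest of this section $\fb<\infty$, $\theta=\eta/\sigma^2$ and $H\in\cS_*$, with $H(0)=0$ if $\eta=\infty$. Put
\[
J^n_t(f)=\int_0^t\sqrt n\,f(\xi_z)\,ds,\qquad\cQ^n_t(H)=\int_0^t\sum_xH'(u_x)\bx_x\bx_{x+1}\,ds .
\]
The function $B\bx$ need not be in $L^2(\pi)$. We therefore define $I^n$ as the limit of $n\eta_nJ^n(Bf)$ as $f\in\cD_0$ tends to $\bx$ in $\dom\cB$. By Lemma \ref{lem:KV}(c) the limit exists, and
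\begin{equation}\label{eq:I}
\Big\|\sup_{t\le T}\big|I^n_t-n\eta_nJ^n_t(Bf)\big|\Big\|^2\lesssim n\eta_n\,\cB(\bx-f),\qquad f\in\cD_0 .
\end{equation}

\begin{prop}\label{prop:decomp}
Up to an error that tends to $0$ in probability, uniformly in $t\le T$,
\begin{equation}\label{eq:decomp}
Y^n_{0,t}(H)=\gamma\int_0^tY^n_s(H'')\,ds-\sqrt n\,\alpha_n\cQ^n_t(H)+\gamma[H']J^n_t(\bx)+H(0)I^n_t+M^n_t(H).
\end{equation}
The martingale $M^n(H)$ converges to a Brownian motion of variance $2\sigma^2\cE_\theta(H)$.
\end{prop}

\begin{proof}
Let $\vartheta$ be smooth and nondecreasing, with $\vartheta=0$ on $[-1,1]$ and $\vartheta(u)=u$ for $|u|\ge2$. Then $H_n(u)=H(\vartheta(nu)/n)$ is smooth and equals $H(0)$ at the bath. It differs from $H$ by $O(1/n)$ at $O(1)$ sites, so $\sup_t|Y^n_t(H-H_n)|\to0$ in probability by \eqref{eq:sup}.

Apply Dynkin's formula to $X(H_n\otimes\Pi_k\bx)$, with the truncation $\Pi_k$ of Appendix \ref{app:one}, and let $k\to\infty$. The bath gives $H(0)I^n$. By \eqref{eq:A}, the rest of the drift is
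\[
Y^n\big(\gamma\Delta_nH_n+nv_n(H_n'-\partial_n^cH_n)\big)-\sqrt n\,\alpha_n\sum_x\partial_n^+H_n(u_x)\bx_x\bx_{x+1}.
\]
Lemma \ref{lem:rep}(b) replaces $\partial_n^+H_n$ by $H'$. Recall that $nv_n=O(\sqrt n)$. By Taylor's formula, the sites with $|x-z|>4$ contribute $\gamma Y^n(H'')+o(1)$ to the first term. At the other sites $H_n'-\partial_n^cH_n=O(1)$, and by Lemma \ref{lem:rep}(c) this gives an error $O(n^{-1/2})$. At these sites the numbers $n^{-1}\Delta_nH_n(u_x)$ are bounded, and their sum telescopes to $[H']+O(1/n)$. Lemma \ref{lem:rep}(c) replaces $\bx_x$ by $\bx_z$, which produces $\gamma[H']J^n_t(\bx)$.

The bracket of $M^n(H)$ has density
\[
\frac\gamma n\sum_x\partial_n^+H_n(u_x)^2(\xi_{x+1}-\xi_x)^2+2n\eta_nH(0)^2,
\]
which tends to $2\sigma^2\cE_\theta(H)$ in $L^2(\nu)$. The right side of \eqref{eq:jumps} is $O(n^{-3})$, so the central limit theorem of Appendix \ref{app:tools} applies.
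\end{proof}

\subsection{Tightness}
By Lemmas \ref{lem:KV}(a) and \ref{lem:rep}(b,c), the first three terms on the right of \eqref{eq:decomp} have increments with second moment $O(|t-s|^{3/2})$. If $\eta<\infty$, so does $n\eta_nJ^n(Bf)$ for fixed $f\in\cD_0$. These processes are tight in $C[0,T]$ by Kolmogorov's criterion, and by \eqref{eq:I} so is $I^n$. Hence $Y^n(H)$ is tight, with continuous limit points. Mitoma's criterion \cite{M83} gives tightness of $Y^n$ in the spaces of Theorem \ref{thm:energy}. This holds for all values of $v$ and $\eta$.

\subsection{Characterization of limit points}
The next statement is a Boltzmann--Gibbs principle at the bath. It cannot be derived from the exchange noise alone.

\begin{prop}\label{prop:BG}
If $v=\infty$ and $g\in Q\hh$, then $J^n_t(g)\to0$ in $L^2$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:rep}(c), $\limsup_n\|J^n_t(g)-\int_0^tX_s(\iota^0_\eps\otimes g)ds\|^2\lesssim\eps$. It is therefore enough to show that $\int_0^tX_s(G\otimes g)ds\to0$ for piecewise continuous $G$ with compact support. The norm of this integral is at most $t\|G\|\|g\|+o(1)$, so we may restrict $G$ and $g$ to total sets. By Lemma \ref{lem:one}(d), two cases remain.

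If $g=D^*q$ with $q\in\cD_c$, and $G\in C_c^\infty(\R^*)$, the claim follows from Lemma \ref{lem:relax}. If $g=\phi$, take $G=G_0'$ with $G_0\in C_c^\infty(\R^*)$; such $G$ are dense in $L^2(\R)$. Dynkin's formula for $X(G_0\otimes\phi)$ contains the term $nv_n\int_0^tX_s(G\otimes\phi)ds$. All its other terms are bounded in $L^2$, by \eqref{eq:A}, $P\phi=0$ and Lemma \ref{lem:rep}(b). Since $nv_n\to\infty$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Let $H\in\cS_\theta$. We claim that $\gamma[H']J^n_t(\bx)+H(0)I^n_t\to0$. If $\eta=0$, then $[H']=0$, and $I^n\to0$ by \eqref{eq:I} with $f=0$. If $\eta=\infty$, then $H(0)=0$, and $J^n(\bx)\to0$ by Lemma \ref{lem:KV}(c). Otherwise $v=\infty$. For $f\in\cD_0$ we have
\[
Bf=-\sigma^{-2}\pi(f')\,\bx+QBf .
\]
Apply Proposition \ref{prop:BG} to $QBf$ and let $f\to\bx$ in \eqref{eq:I}. This gives $I^n_t+\theta J^n_t(\bx)\to0$, and the claim follows from $\gamma[H']=\theta H(0)$.

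Let $(Y,\cQ,M)$ be a limit point of $(Y^n,\cQ^n,M^n)$. Property i) is the central limit theorem under $\nu$. It allows us to approximate $\iota^u_\eps$ and $H''$ in $L^2$ by test functions, uniformly in time, so that $\cQ^\eps$ and $\int Y_s(H'')ds$ are the joint limits of their microscopic versions. Property ii) then follows from Lemma \ref{lem:second} and Fatou's lemma, and iii) from \eqref{eq:decomp}. Time reversal changes the signs of $\alpha_n$ and $v_n$ and nothing else, which gives iv). Theorem \ref{thm:unique} concludes the proof.
\end{proof}

\section{Uniqueness in law}\label{sec:unique}

We prove Theorem \ref{thm:unique}. After rescaling $Y$ and $\fb$ we may assume $\sigma=1$. Let $\mu$ be the law of white noise, $W_k$ the $k$-th Wiener--It\^o integral, and $-\cL_0$ the second quantization of $\mathsf A_\theta$ on $L^2(\mu)$. The polynomials $\varphi=f(Y(H_1),\dots,Y(H_j))$ with $H_i\in\mathcal C$ form a core for $\cL_0$. On symmetric kernels of order $k$, the form of $-\cL_0$ is a form $\cE^k$ with domain $V_k\subset H^1(\R^k)$, and $\cE^k(g)\ge\gamma k\|\partial_1g\|^2$. The kernels $H^{\otimes k}$, $H\in\mathcal C$, are total in $V_k$.

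\subsection{It\^o's formula}
By i), $\|\cQ^\eps_{s,t}\|\lesssim(t-s)\eps^{-1/2}$. Together with ii) this gives
\[
\|\cQ_{s,t}\|\lesssim(t-s)^{3/4},\qquad\|\cQ_{s,t}-\cQ^\eps_{s,t}\|\lesssim\eps^{1/4}(t-s)^{5/8}.
\]
In particular $\cQ$ has zero quadratic variation, and $\|Y_{s,t}(H)\|\lesssim(t-s)^{1/2}$. By interpolation with the Gaussian moments, $t\mapsto\varphi(Y_t)$ is $2/5$-H\"older in $L^2$ for every polynomial $\varphi$. Since $2/5+5/8>1$, Young's inequality for the pairing $L^2\times L^2\to L^1$ shows that $\int\varphi(Y)\,d\cQ$ exists and is the $L^1$ limit of $\int\varphi(Y)\,d\cQ^\eps$. It\^o's formula for processes with a quadratic variation \cite{F81} now gives
\begin{equation}\label{eq:ito}
\varphi(Y_t)-\varphi(Y_s)=\int_s^t\cL_0\varphi(Y)\,dt'-\fb\lim_{\eps\to0}\sum_i\int_s^t\partial_if\,d\cQ^\eps(H_i)+M^\varphi_{s,t},
\end{equation}
where $M^\varphi$ is a martingale and $\|M^\varphi_{s,t}\|^2=2(t-s)\ip{\varphi,-\cL_0\varphi}$. Adding the same formula for the reversed process cancels the left side and the $\cQ$ terms. Hence, for step functions $t\mapsto\varphi_t$ with polynomial values,
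\begin{equation}\label{eq:trick}
\Big\|\int\cL_0\varphi_t(Y_t)\,dt\Big\|^2\lesssim\int\ip{\varphi_t,-\cL_0\varphi_t}\,dt .
\end{equation}

\subsection{The forward equation}
Let $\Phi$ be bounded and $\mathcal F_s$-measurable. For $t\ge s$ define $p_t\in L^2(\mu)$ by $\ip{p_t,\varphi}=\E[\Phi\varphi(Y_t)]$, and symmetric kernels $p^k_t$ by $\ip{p^k_t,g}=\ip{p_t,W_k(g)}$. Then $\|p_t\|^2=\sum_k\|p^k_t\|^2/k!\le\|\Phi\|^2$. By \eqref{eq:trick},
\[
\Big|\int\ip{p_t,\cL_0\varphi_t}dt\Big|^2\lesssim\int\ip{\varphi_t,-\cL_0\varphi_t}dt .
\]
By the core property we may take $\varphi_t=\mathbf 1_{[0,N]}(-\cL_0)p_t$. Letting $N\to\infty$ we obtain
\begin{equation}\label{eq:class}
\sum_k\int_s^Ta_k(t)\,dt<\infty,\qquad a_k=\frac{\|p^k\|^2+\cE^k(p^k)}{k!}.
\end{equation}

For kernels $f$ and $g$ of orders $k+1$ and $k$, let
\[
T_k(f,g)=\int_{\R\times\R^{k-1}} f(u,u,y)\,\partial_ug(u,y)\,du\,dy .
\]
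The trace inequality gives $|T_k(f,g)|^2\lesssim(\|f\|^2+\|\partial_1f\|^2)\|\partial_1g\|^2$, with a constant independent of $k$. Take $\varphi=W_k(H^{\otimes k})$ in \eqref{eq:ito}. With $\iota=\iota^u_\eps$, the product formula reads
\begin{align*}
W_{k-1}(H^{\otimes(k-1)})W_2(\iota^{\otimes2})={}&W_{k+1}(\iota^{\otimes2}\otimes H^{\otimes(k-1)})+2(k-1)\ip{\iota,H}W_{k-1}(\iota\otimes H^{\otimes(k-2)})\\
&+(k-1)(k-2)\ip{\iota,H}^2W_{k-3}(H^{\otimes(k-3)}).
\end{align*}
Integrate it against $H'(u)\,du$, pair it with $p_t$, and let $\eps\to0$, using \eqref{eq:class} and the trace inequality. The last term disappears because $\int H^2H'=0$. After an integration by parts in the middle term, we get
\begin{equation}\label{eq:hier}
\frac d{dt}\ip{p^k,g}=-\cE^k(p^k,g)-\fb\,k\,T_k(p^{k+1},g)+\fb\,k(k-1)\,T_{k-1}(g,p^{k-1}),
\end{equation}
first for $g=H^{\otimes k}$ and then by density for all $g\in V_k$.

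\begin{lemma}\label{lem:identity}
Every solution of \eqref{eq:hier} that is bounded in $L^2(\mu)$ and satisfies \eqref{eq:class} obeys
\[
\|p_t\|^2+2\int_s^t\sum_k\frac{\cE^k(p^k)}{k!}\,dt'=\|p_s\|^2 .
\]
\end{lemma}

\begin{proof}
We have $p^k\in L^2(V_k)\cap H^1(V_k')$, so we may take $g=p^k$ in \eqref{eq:hier}. With $\mathcal J_k=\fb\,T_k(p^{k+1},p^k)/(k-1)!$ and $\mathcal J_0=0$, this gives for $k\ge1$
\[
\frac12\frac d{dt}\frac{\|p^k\|^2}{k!}=-\frac{\cE^k(p^k)}{k!}-\mathcal J_k+\mathcal J_{k-1}.
\]
The sum over $k\le N$ leaves only the flux $\mathcal J_N$. The bound on $T_N$ gives $|\mathcal J_N|\lesssim N(a_N+a_{N+1})$. By \eqref{eq:class}, $\liminf_N\int|\mathcal J_N|\,dt=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}
Lemma \ref{lem:identity}, applied to a difference of solutions, shows that $p_s$ determines $p_t$. Multiplying $\Phi$ by a bounded function $\varphi(Y_t)$ multiplies $p_t$ by $\varphi$. By induction, $p_0$ determines all the expectations $\E[\Phi\prod_i\varphi_i(Y_{t_i})]$. Taking $\Phi=1$ proves uniqueness, since \eqref{eq:hier} does not involve the core. If $\Phi$ is centred, $\mathcal F_0$-measurable and independent of $Y_0$, then $p_0=0$ and all these expectations vanish. This proves the independence statement.

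Finally, suppose that $Y$ is a solution for both $\theta$ and $\theta'>\theta$. Choose $H$ in the core for $\theta$ with $H(0)\ne0$. By iii), $t^{-1}\|Y_{0,t}(H)\|^2\to2\cE_\theta(H)$ as $t\to0$. Now apply Lemma \ref{lem:identity} for $\theta'$ to truncations of $\Phi=Y_0(H)$, and use lower semicontinuity:
\[
\|Y_{0,t}(H)\|^2\ge\|\Phi-\E[\Phi\,|\,Y_t]\|^2=\|p_0\|^2-\|p_t\|^2\ge2\int_0^t\cE_{\theta'}(p^1_s)\,ds .
\]
Since $p^1_s\to H$ in $L^2$ as $s\to0$, it follows that $\cE_\theta(H)\ge\cE_{\theta'}(H)$, a contradiction.\qed

\section{The boundary layer}\label{sec:layer}

We treat two settings at once.
\begin{itemize}
\item[(I)] $v<\infty$, $m=n$, and $T$ is fixed.
\item[(II)] $\fb<\infty$, $v=\infty$, $\tau>0$, $m=1/v_n$, and $T=anv_n$ for a fixed $a>0$. In this setting we replace $(v,\eta)$ by $(1,\tau)$ in \eqref{eq:form} and in what follows.
\end{itemize}
In both, $m\to\infty$, $mv_n\to v<\infty$, $m\eta_n\to\eta$ and $1\lesssim T\lesssim m$.

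Let $\cT$ be the span of the functions $H\otimes f$, where $f\in\cD_0$, and $H\in C_c^\infty(\R)$ is constant near $0$, and zero near $0$ if $\eta=\infty$. It is dense in $V$ by Lemma \ref{lem:one}(b). For $F\in\cT$ put
\[
\mathcal GF=\gamma F''+vQF'-\frac{v^2}{4\gamma}KF .
\]
If $p\in H^1_{\rm loc}(\R;\hh)$ and $\cE(p)<\infty$, integration by parts gives
\begin{equation}\label{eq:parts}
\int\ip{\mathcal GF,p}\,du+\ip{\eta BF(0),p(0)}=-\fa(F,p).
\end{equation}

\subsection{A variance estimate}
For $G\in C_c([0,1]\times\R;\hh)$ and $g\in C([0,1];\hh)$ set
\[
\cI_n(G,g)=T^{-1/2}\int_0^T\big(X_t(G_{t/T})+\sqrt m\,g_{t/T}(\xi_z)\big)dt .
\]
The next lemma improves on Lemma \ref{lem:KV}, because $\cE$ includes the relaxation form $\mathcal K$.

\begin{lemma}\label{lem:dual}
There is a constant $C$, independent of $G$ and $g$, such that
\[
\limsup_n\|\cI_n(G,g)\|\le C\sup_p\int_0^1\Big(\int\ip{G_s,p_s}\,du+\ip{g_s,p_s(0)}\Big)ds .
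\]
The supremum is over $p\in L^2([0,1];H^1_{\rm loc}(\R;\hh))$ with $\int_0^1\cE(p_s)ds\le1$ and, in setting (I), $\int_0^1\|p_s\|^2ds\le1$. Moreover $\|\cI_n(G,0)\|\lesssim\sup_{s}\|G_s\|_m$, uniformly over $G$ supported in a fixed compact set.
\end{lemma}

\begin{proof}
Choose $\Phi_n$ with $\|\Phi_n\|=1$ and $\E[\Phi_n\cI_n]=\|\cI_n\|$. Define $p^n_s(u)\in\hh$ at the points $u=u_x(Ts)$ by
\[
\ip{p^n_s(u_x),f}=\sqrt{mT}\;\E\big[\Phi_nf(\xi_x(m^2Ts))\big],
\]
and interpolate linearly in $u$. Then
\begin{equation}\label{eq:pair}
\|\cI_n(G,g)\|=\int_0^1\Big(\frac1m\sum_x\ip{G_s(u_x),p^n_s(u_x)}+\ip{g_s,p^n_s(u_z)}\Big)ds .
\end{equation}
Apply Lemma \ref{lem:KV}(b) to $\sum_x(f_{x,t}(\xi_{x+1})-f_{x,t}(\xi_x))$ and Lemma \ref{lem:KV}(c) to $Bf_t(\xi_z)$, for arbitrary test functions. By duality, and since $\cD$ is a core for $B$,
\[
\int_0^1\Big(\|\partial_up^n_s\|^2+m\eta_n\cB\big(p^n_s(u_z)\big)\Big)ds\lesssim1 .
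\]
In (I), Bessel's inequality gives $\|p^n_s\|_m^2\le T$. In (II), $\eta>0$ and the Poincar\'e inequality controls $p^n_s(u_z)$. In both settings $p^n$ is bounded in $L^2([0,1];H^1_{\rm loc})$, with bounds that do not depend on $\Phi_n$. This proves the last assertion.

Take a subsequence along which $\|\cI_n\|$ tends to its upper limit and $p^n$ converges weakly to some $p$. The right side of \eqref{eq:pair} converges to the expression in the statement. By lower semicontinuity, $\int_0^1(\|\partial_up_s\|^2+\eta\cB(p_s(0)))ds\lesssim1$. If $v>0$, Lemma \ref{lem:relax} gives
\[
\Big|\int_0^1\!\!\int\ip{p_s,D^*\tilde G_s}\,du\,ds\Big|\lesssim\|\tilde G\|
\]
for a dense set of $\tilde G\in L^2([0,1]\times\R;Q\hh)$. By the Riesz theorem and Lemma \ref{lem:one}(d), $\int_0^1\!\int\mathcal K(p_s(u))\,du\,ds\lesssim1$. So $p/C$ is admissible in the supremum.
\end{proof}

\subsection{The corrector}
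Recall from Appendix \ref{app:tools} that $\Gamma(U)$ is the density of the bracket of the Dynkin martingale of $U$.

\begin{prop}\label{prop:corr}
For $F\in\cT$ there is an observable $U(F)=X(F)+C(F)$, linear in $F$, with $\|C(F)\|\to0$ and $\|\nabla_xU(F)\|_{L^4}\lesssim m^{-3/2}$, which depends on $O(m)$ sites and has the following properties. For $h\in C[0,1]$ and $s\le1$, with errors that vanish in $L^2$,
\begin{align}
T^{-1/2}\int_0^Th(t/T)\,(\partial_t+\cL)U(F)\,dt&=\cI_n\big(h\,\mathcal GF,\ h\,\eta BF(0)\big)+o(1),\label{eq:drift}\\
T^{-1}\int_0^{sT}h(t/T)\,\Gamma(U(F))\,dt&=2\cE(F)\int_0^sh+o(1).\label{eq:bracket}
\end{align}
\end{prop}

\begin{proof}
Let $F=H\otimes f$, $q=QDf$ and $\ell=\lceil\log m\rceil$. Let $H^\circ(u)=H(u)(1-\zeta(\ell u))$, where $\zeta\in C_c^\infty(\R)$ equals $1$ on $[-1,1]$. Put
\[
C=C(F)=\frac{\alpha_n}{2\gamma\sqrt m}\sum_{x\ne y}H^\circ(u_x)\,c(y-x)\,q(\xi_x)\bx_y,\qquad c(j)=\operatorname{sgn}(j)\Big(1-\frac{|j|-1}\ell\Big)_+ .
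\]
This observable does not involve the site of the bath. The monomials $q(\xi_x)\bx_y$ are orthogonal, since $q\perp\bx$. Hence $\|C\|+\|\partial_tC\|\lesssim\ell^{3/2}/m$.

In $\nabla_xC$, the two pairs with support $\{x,x+1\}$ contribute
\[
-\frac{\alpha_n}{2\gamma\sqrt m}\big(H^\circ(u_x)+H^\circ(u_{x+1})\big)\,\mathsf j_x .
\]
There are $O(\ell)$ other nonzero terms, each with coefficient $O(\alpha_nm^{-1/2}/\ell)$. This gives the $L^4$ bound. As $H\ne H^\circ$ at only $O(m/\ell)$ sites, it also gives
\begin{equation}\label{eq:R}
\sum_x\|R_x\|^2\lesssim\frac{\alpha_n^2}\ell,\qquad R_x=\gamma\nabla_xC+\frac{\alpha_n}{\sqrt m}H(u_x)\,\mathsf j_x .
\end{equation}
By \eqref{eq:A},
\begin{align*}
(\partial_t+\cL)U(F)={}&X\big(\gamma\Delta_mF+mv_n(F'-P\partial^c_mF)\big)+m\eta_n\sqrt m\,(BF(0))(\xi_z)+m^2\alpha_nAC\\
&+m^2\sum_xR_x+\partial_tC-\sqrt m\,\alpha_n\sum_x\partial_m^+H(u_x)\bx_xg(\xi_{x+1}).
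\end{align*}
Call a term negligible if its contribution to \eqref{eq:drift} vanishes. The three terms on the second line are negligible by Lemmas \ref{lem:KV}(b), \ref{lem:KV}(a) and \ref{lem:rep}(b). Their contributions are of order $\ell^{-1/2}$, $\ell^{3/2}T^{1/2}/m$ and $T^{1/4}m^{-1/2}$. By \eqref{eq:AC},
\[
m^2\alpha_nAC=-\frac{(mv_n)^2}{4\gamma}X(H^\circ\otimes Kf)+\text{terms of degree at least two}.
\]
The remainder consists of $O(\ell)$ sums to which Lemma \ref{lem:rep}(b) applies, and contributes $O(\ell\,T^{1/4}m^{-1/2})$. The last assertion of Lemma \ref{lem:dual} lets us replace $H^\circ$ by $H$, $mv_n$ by $v$, and differences by derivatives. If $\eta<\infty$, Lemma \ref{lem:KV}(c) replaces $m\eta_n$ by $\eta$, at a cost in variance of order $(m\eta_n-\eta)^2/(m\eta_n)\to0$. If $\eta=\infty$, then $F(0)=0$. This proves \eqref{eq:drift}.

For general $F\in\cT$, the exchange part of $\Gamma(U(F))$ is a sum of $O(m)$ terms of range $O(\ell)$ and size $O(1/m)$. Its variance therefore vanishes. Since $\nabla_xX(F)$ and $\nabla_xC$ have different degrees, \eqref{eq:R} and $\|\mathsf j_x\|^2=2\sigma^2\|q\|^2$ show that its mean tends to
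\[
2\gamma\|F'\|^2+\frac{2\sigma^2}\gamma\Big(\frac v{2\rho}\Big)^2\|QDF\|^2=2\int\Big(\gamma\|F'(u)\|^2+\frac{v^2}{4\gamma}\mathcal K(F(u))\Big)du .
\]
The bath part is $2m\eta_n(\partial_\xi F(0))^2(\xi_z)$. By Lemma \ref{lem:rep}(c), its time average tends to $2\eta\cB(F(0))$. This proves \eqref{eq:bracket}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weak}}
We work in setting (I). Let $G_t=\mathsf P_{T-t}F$. It belongs to $\mathbb W=L^2([0,T];V)\cap H^1([0,T];V')$ and solves $\partial_tG=\fa(G,\cdot)$. The space $\mathbb W$ embeds in $C([0,T];L^2)$, and the finite sums $\tilde G_t=\sum_ih_i(t)F_i$, with $h_i$ smooth and $F_i\in\cT$, are dense in it. Dynkin's formula for $U(\tilde G_t)$ and Proposition \ref{prop:corr} give
\[
X^n_T(\tilde G_T)-X^n_0(\tilde G_0)=M^n_T+\mathcal R_n .
\]
Here $M^n_T$ is asymptotically centred Gaussian with variance $2\int_0^T\cE(\tilde G_t)dt$, and asymptotically independent of the past at time $0$. By Lemma \ref{lem:dual} and \eqref{eq:parts},
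\[
\limsup_n\|\mathcal R_n\|\lesssim\|\partial_t\tilde G-\fa(\tilde G,\cdot)\|_{L^2(V')} .
\]
Let $\tilde G\to G$ in $\mathbb W$. The right side vanishes, and the variance tends to $\|F\|^2-\|\mathsf P_TF\|^2$. Thus, given the past, $X^n_T(F)$ is asymptotically Gaussian with this variance and with mean $X^n_0(\mathsf P_TF)$. (The mean is understood through approximation of $\mathsf P_TF$ in $L^2$.) The same holds from any initial time, and $X^n_0$ converges to white noise. Induction on the number of times proves the first assertion. The convergence of $Y^n$ then follows from tightness.

Let $0<\eta<\infty$. Let $g_\omega$ be the minimiser in \eqref{eq:theta}, let $y=(\omega+\mathsf A_{\theta(\omega)})^{-1}H$, and put
\[
F(u)=y(u)\,e+y(0)\,e^{-(vu+|u|\Lambda_\omega)/2\gamma}g_\omega .
\]
Since $\Lambda_\omega\ge\sqrt{4\gamma\omega+v^2}$ and $g_\omega\in\dom\Lambda_\omega^{1/2}$, we have $F\in V$. On $\R^*$ it solves $(\omega-\mathcal G)F=H\otimes e$, and $\gamma[F']=y(0)(\theta(\omega)e-\Lambda_\omega g_\omega)$. The Euler--Lagrange equation for $g_\omega$ is
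\[
\ip{\Lambda_\omega g_\omega,Qf}+\eta\cB(e+g_\omega,f)=\theta(\omega)\ip{e,f},\qquad f\in\cD_0 .
\]
So the boundary terms cancel when we integrate by parts, and $\omega\ip{F,G}+\fa(F,G)=\ip{H\otimes e,G}$ for all $G\in\cT$. Hence $F=\int_0^\infty e^{-\omega t}\mathsf P_t(H\otimes e)\,dt$, which proves \eqref{eq:laplace}.

If $g_\omega=0$, the Euler--Lagrange equation gives $\pi(f')=c\,\pi(\bx f)=c\beta^{-1}\pi(\xi f')$ for a constant $c$ and all $f\in\cD_0$. This is impossible, since $f'\in C_c^\infty(0,\infty)$ is arbitrary. As $\Lambda_\omega$ is strictly increasing in $\omega$, so is $\theta(\omega)$. If $Y$ were Markov, its covariance operators would form a contraction semigroup, and the range of its resolvent would not depend on $\omega$. But by \eqref{eq:laplace} this range is $\dom\mathsf A_{\theta(\omega)}$, which does.\qed

\section{The heat mode}\label{sec:heat}

In this section $\fb<\infty$ and $w_n=nv_n\to\infty$. If $H\in C_c^\infty(-a,a)$, the bath has left the support of $H(\cdot/n)$ by the macroscopic time $t_n=a/w_n$, which tends to $0$.

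\subsection{The passage of the bath}

\begin{prop}\label{prop:sweep}
The difference $Z^n_{t_n}(H)-Z^n_0(\mathsf rH)$ converges in law to a centred Gaussian variable of variance $(1-r^2)\int_{-\infty}^0H^2$, and is asymptotically independent of $\xi(0)$.
\end{prop}

\begin{proof}
By density in $L^2$ we may assume that $H$ vanishes near $0$. We use the scale $m=1/v_n$ and the horizon $T=aw_n$. Then $m^2T=n^2t_n$, $u_x=x/m+t$ and $w_n\lesssim m$.

\emph{Step 1: the martingale decomposition.} Let $\chi$ be smooth, equal to $r$ on $(-\infty,-1]$, to $0$ near $0$, and to $1$ on $[1,\infty)$. Put
\[
U^0_t=\frac1{\sqrt n}\sum_xH(x/n)\chi(u_x)\phi(\xi_x),\qquad h(s)=\sqrt a\,H(-as).
\]
For large $n$, $U^0$ equals $Z^n_0(\mathsf rH)$ at time $0$ and $Z^n_{t_n}(H)$ at time $T$. Since $x/n=(u_x-t)/w_n$, formula \eqref{eq:A} gives
\[
(\partial_t+\cL)U^0=T^{-1/2}h(t/T)X\big((\gamma\chi''+\chi')\otimes\phi\big)+w_n^{-1/2}X(E_t\otimes\phi)+\sum_xk_x\bx_x\bx_{x+1},
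\]
with $\|E_t\|_m\lesssim1/w_n$ and $\|k\|_m^2\lesssim1/n$. By Lemmas \ref{lem:KV}(a) and \ref{lem:rep}(b), the integrals of the last two terms over $[0,T]$ have second moments $O(1/w_n)$ and $O(w_n^{3/2}/n)$. Both vanish.

Suppose $\tau>0$, so that we are in setting (II). Let $F\in\cT$ and $\tilde F=\chi\otimes\phi+F$. Apply Dynkin's formula to $U^0_t+T^{-1/2}h(t/T)U(F)$. The second summand has vanishing values at $t=0$ and $t=T$, and the term in $h'$ is $O(T^{-1/2})$. By \eqref{eq:drift},
\[
Z^n_{t_n}(H)-Z^n_0(\mathsf rH)=M^n+\cI_n\big(h\,\mathcal G\tilde F,\ h\,\tau B\tilde F(0)\big)+o(1).
\]
The proof of \eqref{eq:bracket} involves only $F'$, $QDF$ and $F(0)$. It shows that $M^n$ is asymptotically Gaussian with variance $2\cE(\tilde F)\int_{-\infty}^0H^2$, and independent of $\xi(0)$. By Lemma \ref{lem:dual} and \eqref{eq:parts},
\begin{equation}\label{eq:residual}
\limsup_n\|\cI_n\|\lesssim\sup\big\{|\fa(\tilde F,p)|:\ p\in H^1_{\rm loc}(\R;\hh),\ \cE(p)\le1\big\}.
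\end{equation}

\emph{Step 2: the stationary profile.} Let $f$ be the maximiser in \eqref{eq:r}, or $f=0$ if $\tau=\infty$. Then $r=\ip{\phi,f}$. Put
\[
F_*(u)=Pf+e^{-(u+|u|\Lambda)/2\gamma}Qf+\big(1-e^{-u_+/\gamma}\big)\phi .
\]
By the spectral gap of $K$, $QF_*$ tends exponentially fast to $r\phi$ at $-\infty$ and to $\phi$ at $+\infty$. Moreover $\cE(F_*)<\infty$, $\mathcal GF_*=0$ on $\R^*$, and $\gamma[F_*']=\phi-\Lambda Qf$.

Let $\cE(p)<\infty$. Then $\|p(u)\|\lesssim1+|u|^{1/2}$. Also $p$ is continuous with values in $\dom\Lambda^{1/2}$ by the trace theorem, because it lies in $H^1_{\rm loc}(\hh)\cap L^2_{\rm loc}(\dom\Lambda)$. Integrating by parts on each half-line,
\[
\fa(F_*,p)=\ip{\Lambda^{1/2}Qf,\Lambda^{1/2}Qp(0)}-\ip{\phi,p(0)}+\tau\cB(f,p(0))=0 .
\]
The last equality is the Euler--Lagrange equation of \eqref{eq:r}; if $\tau=\infty$ it holds because $p(0)=0$. Taking $p=F_*$ gives $2\cE(F_*)=2\int\ip{QF_*',F_*}\,du=1-r^2$.

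\emph{Step 3: approximation.} With $\zeta$ as in Proposition \ref{prop:corr}, the function $\zeta(\cdot/N)Pf+QF_*-\chi\otimes\phi$ belongs to $V$. Its difference from $F_*-\chi\otimes\phi$ is annihilated by $Q$ and has $\cE$-energy $O(1/N)$. As $\cT$ is dense in $V$, we can choose $F\in\cT$ so that $\cE(\tilde F-F_*)$ and $\|Q(\tilde F-F_*)\|$ are arbitrarily small. Now
\[
\fa(\tilde F,p)=\fa(\tilde F-F_*,p)=\cE(\tilde F-F_*,p)+\int\ip{Q(\tilde F-F_*),p'}\,du .
\]
So the right side of \eqref{eq:residual} is arbitrarily small, and $2\cE(\tilde F)$ is arbitrarily close to $1-r^2$. This proves the proposition for $\tau>0$.

\emph{Step 4: the case $\tau=0$.} Here $r=1$. Take $F=(1-\chi)\otimes f$ with $f\in\cD_0$, and use $X(F)$ in place of $U(F)$. Put $G=(1-\chi)\otimes(f-\phi)$. Up to negligible terms, the drift is $T^{-1/2}h(t/T)$ times
\[
X\big(\partial^+_m(\gamma G'+QG)\big)+m^{3/2}\alpha_n\sum_x(1-\chi(u_x))\,\mathsf j_x+m\eta_n\sqrt m\,Bf(\xi_z).
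\]
After a summation by parts in the first term, Lemma \ref{lem:KV}(b,c) bounds the variance of the integrated drift by $C(\|f-\phi\|^2+\|QDf\|^2+m\eta_n\cB(f))+o(1)$. The variance of the martingale obeys the same bound. Let $n\to\infty$, so that $m\eta_n\to0$, and then let $f\to\phi$ in $\dom D$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:heat}}
We return to $m=n$. For $t\ge t_n$ the bath does not act on $Z^n(H)$. By \eqref{eq:A} and Lemma \ref{lem:rep}(b), for a constant $c$,
\begin{equation}\label{eq:Z}
Z^n_{t_n,t}(H)=\gamma\int_{t_n}^tZ^n_s(H'')ds+c\sqrt n\,\alpha_n\int_{t_n}^t\sum_xH'(x/n)\bx_x\bx_{x+1}\,ds+N^n_t(H)+o(1).
\end{equation}
The martingale $N^n(H)$ converges to a Brownian motion $N(H)$ of variance $2\gamma\|H'\|^2$. The right side is tight with continuous limit points, as in Section \ref{sec:limit}.

We claim that the quadratic term vanishes. Since $x/n=u_x-w_ns$, Lemma \ref{lem:second} replaces it, with an error $O(\sqrt\eps)$, by
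\[
\int_{t_n}^t\!\int H'(u-w_ns)\,Y^n_s(\iota^u_\eps)^2\,du\,ds .
\]
We can approximate $\iota^u_\eps$ in $L^2$ by functions that are supported in $[u,u+\eps]$, vanish on a fixed neighbourhood of $0$, and are bounded in $C^3$, all uniformly in $u$. Dynkin's formula for these functions shows that
\[
\lim_{\varrho\to0}\ \limsup_n\ \sup_{u,\ |s-s'|\le\varrho}\|Y^n_{s,s'}(\iota^u_\eps)\|=0 .
\]
On each time interval $[s_0,s_0+\varrho]$ of a partition, we may therefore replace $Y^n_s$ by $Y^n_{s_0}$, with a total $L^1$ error that vanishes with $\varrho$. But $\int_{s_0}^{s_0+\varrho}H'(u-w_ns)\,ds$ has norm at most $2\|H\|_{L^1}/w_n$ in $L^1(du)$. The claim follows on letting $n\to\infty$, then $\varrho\to0$, then $\eps\to0$.

Take a joint limit point of all the fields and martingales, for countable dense families of test functions. Let $Z_{0+}$ be the limit of $Z^n_{t_n}$; by \eqref{eq:Z} it does not depend on $a$. For $t>0$,
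\[
Z_t(H)=Z_{0+}(H)+\gamma\int_0^tZ_s(H'')ds+N_t(H).
\]
The marginals are white noises, so this extends to $H\in H^2(\R)$. It gives
\[
Z_t(H)=Z_{0+}(e^{\gamma t\Delta}H)+\int_0^tdN_s(e^{\gamma(t-s)\Delta}H).
\]
Together with Proposition \ref{prop:sweep}, this identifies the law of $Z$.

Since $e\perp\phi$, the mixed brackets of $M^n$ and $N^n$ vanish in the limit. So $M$ and $N$ are independent, and their joint increments after time $s$ are independent of the past of all the fields. As $Z$ is a function of $(Z_0,Z_{0+},N)$, the process $M$ remains a martingale when $\sigma(Z)$ is added to the filtration at time $0$. Moreover $Z$ is independent of $Y_0$, by $e\perp\phi$ and Proposition \ref{prop:sweep}. By Theorem \ref{thm:unique}, $Z$ is independent of $Y$.\qed

\section{Strong asymmetry}\label{sec:strong}

We prove Theorem \ref{thm:strong}. All time integrals are over a fixed interval. By density in $L^2$, it suffices to treat $H=G'$ with $G\in C_c^\infty(\R^*)$. Let $k$ be even and smooth, with $k(0)=1$ and with support so small that
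\[
\Xi(u,u')=G\Big(\frac{u+u'}2\Big)k(u-u')
\]
is supported away from the axes. The observable $\Psi=n^{-1}\sum_{x,y}\Xi(u_x,u_y)\bx_x\bx_y$ does not involve the bath, and $\|\Psi\|^2+n^2\sum_x\|\nabla_x\Psi\|^2\lesssim1$. By Dynkin's formula and Lemma \ref{lem:KV}(b), $\int(\partial_t+n^2\alpha_nA)\Psi\,dt$ is bounded in $L^2$. As $A$ is a derivation, \eqref{eq:A} shows that this integrand equals
\[
-2\alpha_n\sum_{x,y}\Xi^+_{x,y}\,\bx_x\bx_{x+1}\bx_y+O(\alpha_n/n),\qquad\Xi^+_{x,y}=n\big(\Xi(u_{x+1},u_y)-\Xi(u_x,u_y)\big).
\]
Divide by $\sqrt n\,\alpha_n\to\infty$ and separate the terms $y\in\{x,x+1\}$. By Lemma \ref{lem:rep}(b) and the identity $2\partial_1\Xi(u,u)=G'(u)$,
\begin{equation}\label{eq:three}
\sigma^2\int Y^n_t(G')\,dt=-\mathcal R_n+o(1),\qquad\mathcal R_n=\int\frac1{\sqrt n}\sum_x\sum_{y\ne x,x+1}\Xi^+_{x,y}\,\bx_x\bx_{x+1}\bx_y\,dt .
\end{equation}

Choose $\Phi_n$ with $\|\Phi_n\|=1$ and $\E[\Phi_n\mathcal R_n]=\|\mathcal R_n\|$. For $x_1\le x_2\le x_3$ let
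\[
p^n_t(x_1,x_2,x_3)=n^{3/2}\,\E\big[\Phi_n\,\bx_{x_1}\bx_{x_2+1}\bx_{x_3+2}\big],
\]
and extend $p^n_t$ symmetrically to $\Z^3$. Bessel's inequality gives $n^{-3}\sum(p^n_t)^2\lesssim1$. The two monomials attached to the ends of an edge of $\Z^3$ differ by one exchange, and each such pair comes from a bounded number of edges. So Lemma \ref{lem:KV}(b) and duality give
\[
\int\frac1n\sum_{|\mathbf x-\mathbf x'|=1}\big(p^n_t(\mathbf x)-p^n_t(\mathbf x')\big)^2dt\lesssim1 .
\]
Hence the multilinear interpolation of $p^n_t$, with nodes $(u_{x_1},u_{x_2},u_{x_3})$, is bounded in $L^2(dt;H^1(\R^3))$ by a constant that does not depend on $\Xi$. Shifting the arguments by $O(1)$ sites and replacing the sum by an integral costs $O(n^{-1/2})$, by the gradient bound and the Cauchy--Schwarz inequality. Thus
\[
\|\mathcal R_n\|=\int\!\!\iint\partial_1\Xi(u,u')\,p^n_t(u,u,u')\,du\,du'\,dt+o(1).
\]
The trace of an $H^1(\R^3)$ function on a plane lies in $H^{1/2}(\R^2)$. It follows that
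\[
\limsup_n\|\mathcal R_n\|\le C\|\Xi\|_{H^{1/2}(\R^2)}\le C_G\|k\|_{H^{1/2}(\R)} .
\]
Points have zero $H^{1/2}(\R)$ capacity, so $\|k\|_{H^{1/2}}$ can be made arbitrarily small subject to our constraints. The left side of \eqref{eq:three} does not depend on $k$, and hence it tends to $0$.

A limit point of $Y^n(H)$ in $\mathbb D([0,T],\R)$ would have all its time integrals equal to zero, and would vanish on $[0,T)$. This contradicts the central limit theorem for $Y^n_0(H)$.\qed

\appendix

\section{One-site operators and cores}\label{app:one}

Let $\cD_c=\{q\in C_c^\infty(0,\infty):Qq=q\}$, which is dense in $Q\hh$. Let $\zeta_k$ be a smooth cutoff which equals $1$ on $[2/k,k]$ and is supported in $[1/k,k+1]$, with slope $O(k)$ on the left and $O(1)$ on the right. Let $\Pi_kf$ be the centred version of $\zeta_kf-\int_1^{\,\cdot}\zeta_k'f$. Then $(\Pi_kf)'=\zeta_kf'$.

\begin{lemma}\label{lem:one}
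\begin{itemize}
\item[(a)] For $f\in\hh$, $\|f\|^2\lesssim\cB(f)$. The form $\mathcal K$ is closed on $\dom D$, its kernel is spanned by $e$ and $\phi$, and $\|f\|^2\lesssim\mathcal K(f)$ for $f\perp e,\phi$.
\item[(b)] $\cD_0$ is dense in $\dom\cB$ and in $\dom D$, and $\cT$ is dense in $V$.
\item[(c)] $B$ is essentially self-adjoint on $\cD$.
\item[(d)] Let $f\in\hh$ and $g\in Q\hh$. If $\ip{f,D^*q}=\ip{g,q}$ for all $q\in\cD_c$, then $f\in\dom D$ and $QDf=g$. In particular, $\phi$ and $D^*\cD_c$ span a dense subspace of $Q\hh$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The laws of $\xi$ and $\log\xi$ have exponential tails with hazard rate bounded below, and the density of $\xi$ behaves like $\xi^\lambda$ at $0$. Both laws therefore satisfy Muckenhoupt's criterion \cite{Mu72} for the Poincar\'e inequality. Thus $\|f\|\lesssim\|f'\|$ and $\|f\|\lesssim\|Df\|$. Integration by parts gives $\|(1-Q)Df\|\lesssim\|f\|$, so $\mathcal K$ is closed. The operator $D$ maps $\operatorname{span}(e,\phi)$ onto $\operatorname{span}(1,\xi)$. Choose $f_0\in\operatorname{span}(e,\phi)$ with $Df_0=(1-Q)Df$. Then $\|f-f_0\|\lesssim\|QDf\|$, which gives the kernel and the gap.

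(b) Let $\varpi$ be the density of $\pi$. We have $\pi((0,2/k))\lesssim\varpi(1/k)/k$ and $\pi((k,\infty))\lesssim\varpi(k)$. The Cauchy--Schwarz inequality then gives $\|\Pi_kf-f\|^2\lesssim\int_{[2/k,k]^c}f^2d\pi$. Hence $\Pi_k\to1$ strongly in $\hh$, in $\dom\cB$ and in $\dom D$. Functions in the range of $\Pi_k$ are constant outside a fixed compact interval. So mollification in $\xi$ also converges strongly in all three spaces on this range. This proves the first claim.

Let $\mathfrak g=\dom\cB\cap\dom D$. The mollified operators map $\hh$ boundedly into $\mathfrak g$. Applying them for each $u$, we approximate any $F\in V$ by elements of $H^1(\R;\mathfrak g)$, which vanish at $0$ if $\eta=\infty$. These are limits of elements of $\cT$ in $H^1(\R;\mathfrak g)$, and hence in $V$.

(c) Let $g\in L^2(\pi)$ be orthogonal to $(1-B)\cD$. Then $g$ is smooth, and $k=\varpi g'$ satisfies $k'=\varpi g\in L^1$. Testing with functions that equal $1$ near one end of $(0,\infty)$ and $0$ near the other gives $k(0)=k(\infty)=0$. Since $(k'/\varpi)'=k/\varpi$, the maximum principle gives $k=0$. Thus $g=0$.

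(d) The distribution $Df-g$ annihilates $\cD_c$, so it lies in $\operatorname{span}(1,\xi)$. For the last claim, take $g=0$ and note that $D^*\cD_c\subset Q\hh$.
\end{proof}

\section{Tools for the time-inhomogeneous dynamics}\label{app:tools}

\begin{prop}\label{prop:exist}
For every $n$ there is a stationary solution.
\end{prop}

\begin{proof}
Let $S_k$ be the exchange generator in $\{-k,\dots,k\}$. Let $\mathsf U_k$ be composition with the time-$1/k$ map of the flow of $A$ in this box, with periodic boundary conditions. The flow conserves $\sum\xi_x$, $\sum\log\xi_x$, and Lebesgue measure in the variables $\log\xi_x$. So it is global and preserves $\nu$. The closure of $B$ generates a symmetric Markov semigroup, by Lemma \ref{lem:one}(c). Hence the bounded generator
\[
\alpha_nk(\mathsf U_k-1)+\gamma S_k+\eta_nk\big(e^{B_{z_n(t)}/k}-1\big)
\]
defines a jump process with invariant measure $\nu$. On $\mathcal A$, this generator and its adjoint converge in $L^2(\nu)$ to $L_{n,t}$ and its adjoint. Since $\mathcal A$ is dense in $C([0,\infty]^\Z)$, the stationary jump processes are tight \cite[Theorems 3.9.1 and 3.9.4]{EK86}. All their marginals equal $\nu$. We can therefore approximate the drifts in $L^2(\nu)$ by continuous functions and pass to the limit in both martingale problems.
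\end{proof}

\subsection*{Dynkin's formula}
Let $U$ be a sum of products of functions $f(\xi_x)$, $f\in\cD$, with rapidly decreasing $C^1$ coefficients. Then $M_t=U_{0,t}-\int_0^t(\partial_s+\cL)U\,ds$ is a martingale. The martingale problem for powers of $U$ identifies its characteristics. Its bracket has density $\Gamma(U)$, and
\begin{equation}\label{eq:jumps}
\Gamma(U)=\gamma m^2\sum_x(\nabla_xU)^2+2m^2\eta_n(\partial_{\xi_z}U)^2,\qquad\E\sum_t|M_t-M_{t-}|^4\le\gamma m^2\int\sum_x\|\nabla_xU\|_{L^4}^4\,dt .
\end{equation}
By truncation with $\Pi_k$, we may also use the functions $\xi$, $\xi^2$ and $\log\xi$, at sites not currently occupied by the bath.

We use the martingale central limit theorem \cite[Section VIII.3]{JS03} in the following form. Suppose that the brackets of a sequence of vector-valued $L^2$ martingales converge in probability to a deterministic continuous function, and that the expected sum of the fourth powers of the jumps vanishes. Then the martingales converge to the corresponding continuous Gaussian martingale. Their increments after time $s$ are asymptotically independent of the past at time $s$, because the hypotheses survive conditioning on past events of probability bounded below.

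Dynkin's formula and Doob's inequality, applied to $f\in\cD$ with $\mathbf 1_{[k,\infty)}\le f\le\mathbf 1_{[k-1,\infty)}$, give
\begin{equation}\label{eq:sup}
\mathbb P\Big(\sup_{t\le T}\xi_x(n^2t)>k\Big)\lesssim n^Ce^{-ck},\qquad x\in\Z,\ k\ge2 .
\end{equation}
Thus $Y^n$ has c\`adl\`ag paths in $\cS_*'$. Also, with probability tending to one, all the variables within distance $4$ of the bath stay below $n$.

\subsection*{The variance estimate}
The following is a Kipnis--Varadhan inequality; see \cite[Chapter 2]{KLO12}. The time interval has length $T$.

\begin{lemma}\label{lem:KV}
\begin{itemize}
\item[(a)] $\nn R^2\le T\int\|R_t\|^2dt$.
\item[(b)] If each $R_{x,t}$ is odd under the exchange of $\xi_x$ and $\xi_{x+1}$, then
\[
\nn{\textstyle\sum_xR_x}^2\lesssim m^{-2}\int\sum_x\|R_{x,t}\|^2dt .
\]
\item[(c)] For $f_t\in\cD$ and $g_t\in\hh$,
\[
\nn{Bf(\xi_z)}^2\lesssim\frac1{m^2\eta_n}\int\cB(f_t)\,dt,\qquad\nn{g(\xi_z)}^2\lesssim\frac1{m^2\eta_n}\int\|g_t\|^2dt .
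\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is the Cauchy--Schwarz inequality. Let $\mathsf S_t=m^2(\gamma S+\eta_nB_z)$. For a step function $U_t\in\mathcal A$, add the forward and backward Dynkin formulas. This writes $2\int\mathsf S_tU_t\,dt$ as a sum of a forward and a backward martingale, and Doob's inequality gives
\[
\nn{\mathsf SU}^2\lesssim\int\ip{U_t,-\mathsf S_tU_t}\,dt .
\]
The operator $\mathsf S_t$ preserves the degree, and $S$ is bounded in each degree. By Lemma \ref{lem:one}(c), $\mathsf S_t$ is essentially self-adjoint on $\mathcal A$. So the bound extends to all $U$ in $L^2(dt;\dom\mathsf S_t)$.

Suppose that $\ip{R_t,U}^2\le k_t^2\ip{U,-\mathsf S_tU}$ for all $U\in\mathcal A$. Then $U_t=(\eps-\mathsf S_t)^{-1}R_t$ satisfies $\eps\|U_t\|^2+\ip{U_t,-\mathsf S_tU_t}\le k_t^2$. Writing $R=\eps U-\mathsf SU$ and letting $\eps\to0$ gives $\nn R^2\lesssim\int k_t^2\,dt$. For (b), use $\ip{R_x,U}=-\frac12\ip{R_x,\nabla_xU}$. For (c), use integration by parts and the Poincar\'e inequality in the variable $\xi_z$.
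\end{proof}

\section{Replacement lemmas}\label{app:rep}

\begin{lemma}\label{lem:rep}
Let $f\in\hh$, and let $\psi$ be a monomial of degree at least one, supported on negative sites. Write $\psi_x$ for its translate by $x$. Let $h_x(t)$ be real coefficients, $y(t)$ a step function, and $|c(t)|\le1$. With constants depending only on $\gamma$, $\|f\|$ and $\|\psi\|$, and for $j\ge0$:
\begin{itemize}
\item[(a)] $\nn{\sum_xh_x\psi_x\,(f(\xi_x)-f(\xi_{x+j}))}^2\lesssim\frac jm\int\|h\|_m^2\,dt$;
\item[(b)] $\nn{\sum_xh_x\psi_xf(\xi_x)}^2\lesssim\sqrt T\int\|h\|_m^2\,dt$;
\item[(c)] $\nn{c\sqrt m\,(f(\xi_y)-f(\xi_{y+j}))}^2\lesssim Tj/m$, and $\nn{c\sqrt m\,f(\xi_y)}^2\lesssim T^{3/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
The observable in (a) is $\sum_yR_y$, where
\[
R_y=\big(f(\xi_y)-f(\xi_{y+1})\big)\sum_{y-j<x\le y}h_x\psi_x .
\]
Each $R_y$ is odd under the exchange at $y$, and the $\psi_x$ are orthogonal. So (a) follows from Lemma \ref{lem:KV}(b). For (b), average (a) over $0\le j<k$. By Lemma \ref{lem:KV}(a), the term containing the average of $f$ is bounded by $(Tm/k)\int\|h\|_m^2dt$. Take $k=\lceil m\sqrt T\rceil$. The same two steps prove (c).
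\end{proof}

\begin{lemma}[Second-order Boltzmann--Gibbs principle]\label{lem:second}
Let $m=n$, $H\in\cS_*$ and $G_t=H'(\cdot-y_t)$, where the shift $y_t$ is continuous and may depend on $n$. For $\eps\le1$ and bounded $T$,
\[
\limsup_n\nn{\textstyle\sum_xG(u_x)\bx_x\bx_{x+1}-\int G(u)Y^n(\iota^u_\eps)^2du}^2\le C_H\,\eps\,T .
\]
\end{lemma}

\begin{proof}
With $k_j(u)=\eps^{-2}\int_{u+j/n-\eps}^uG$, we have
\[
\int G(u)Y^n(\iota^u_\eps)^2du=\frac1n\sum_xk_0(u_x)\bx_x^2+\frac2n\sum_{1\le j<\eps n}\sum_xk_j(u_x)\bx_x\bx_{x+j}.
\]
The first sum tends to $\sigma^2\int k_0=0$ in $L^2(\nu)$. In the second, $\|k_j\|_n\lesssim1/\eps$, so by Lemma \ref{lem:rep}(a) replacing $\bx_{x+j}$ by $\bx_{x+1}$ costs $O(\sqrt{\eps T})$. The resulting coefficient $\frac2n\sum_jk_j$ is asymptotically the convolution of $G$ with a probability density on $[0,\eps]$. Its distance from $G$ in $L^2$ is $O(\sqrt\eps)$. Apply Lemma \ref{lem:rep}(b).
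\end{proof}

Let $q\in\cD_c$ or $q\in QD\cD_0$, and $x\ne y$. Then
\begin{equation}\label{eq:AC}
A\big(q(\xi_x)\bx_y\big)=-\sigma^2\big(\mathbf 1_{y=x+1}-\mathbf 1_{y=x-1}\big)(D^*q)(\xi_x)+\cdots,
\end{equation}
where the dots stand for a bounded number of monomials of degree at least two, with bounded norms. Indeed, the left side is centred. By the antisymmetry of $A$, its scalar product with $f(\xi_j)$ is $-\ip{q(\xi_x)\bx_y,\,Df(\xi_j)(\bx_{j+1}-\bx_{j-1})}$. Since $q\perp1,\bx$, this vanishes unless $j=x$ and $y=x\pm1$, in which case it equals $\mp\sigma^2\ip{q,Df}$.

\begin{lemma}[Relaxation of the spurious conserved quantities]\label{lem:relax}
Suppose that $m\to\infty$, $mv_n\gtrsim1$ and $1\lesssim T\lesssim m$. Let $G_s(u)$ be a finite sum of terms $h(s)H(u)q$, with $h\in C^1[0,1]$, $H\in C_c^\infty(\R^*)$ and $q\in\cD_c$. Then, with $C$ independent of $G$,
\[
\Big\|T^{-1/2}\int_0^TX_t(D^*G_{t/T})\,dt\Big\|\le\frac{C\,\|G\|_{L^2([0,1]\times\R;\hh)}}{mv_n}+o(1).
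\]
\end{lemma}

\begin{proof}
Apply Dynkin's formula to
\[
\Psi_t=m^{-1/2}\sum_xG_{t/T}(u_x)(\xi_x)\,\bx_{x+1},
\]
which does not involve the bath, and divide by $\sigma^2m^2\alpha_n\sqrt T$. By \eqref{eq:AC}, the part of $m^2\alpha_nA\Psi$ of degree one gives the integral in the statement, up to its sign. The rest of $m^2\alpha_nA\Psi$ contributes $O(T^{1/4}m^{-1/2})$, by Lemma \ref{lem:rep}(b). The boundary values and $\partial_t\Psi$ contribute $O(T^{1/2}/m)$. Since $\Psi$ has degree two, $\sum_x\|\nabla_x\Psi\|^2\le16\|\Psi\|^2$. By \eqref{eq:jumps} and Lemma \ref{lem:KV}(b), the martingale and $\gamma m^2\int S\Psi\,dt$ therefore have norm at most $Cm\sqrt T(\|G\|+o(1))$ before the division. This gives the bound.
\end{proof}

\end{document}
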